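\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Strong slicing theorems and dimensions of sections by planes through a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dimh}{\dim_{\rm H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $E\subset\R^n$ have positive and finite $s$-dimensional Hausdorff measure, where $s>m$. We find a set $X$ of dimension at most $2m-s$, empty if $s>m+1$, such that for every point $x$ outside $X$ and every subset $F$ of $E$ of positive measure, a positive proportion of the $(n-m)$-planes through $x$ meet $F$ in dimension $s-m$. The bound is sharp for $m<s<m+1$, and for lines it was conjectured by Mattila. It follows by duality from a slicing theorem for pencils of planes. Our examples also show that the Peres--Schlag bound for the set of lines onto which a set projects with empty interior is best possible.
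\end{abstract}

\section{Introduction}

An $s$-set is an $\cH^s$-measurable subset $E$ of $\R^n$ with $0<\cH^s(E)<\infty$. When $s>m$, the slicing theorem of Marstrand \cite{Mar} and Mattila \cite{Mat75} says that in almost every direction, positively many $(n-m)$-planes meet $E$ in a set of dimension $s-m$. Orponen \cite{O1} showed that the exceptional directions have dimension at most $m(n-m)+m-s$, which is sharp. One may instead fix a point and let the plane turn about it. Mattila and Orponen \cite{MO} proved that the points for which the conclusion then fails form a set of dimension at most $m$. For lines, that is for $m=n-1$, Orponen \cite{O2,O3} obtained the sharp bound $2(n-1)-s$ if one asks only that positively many lines through the point meet $E$ at all. Mattila \cite[Section 5]{MatS} conjectured that this bound remains valid for the dimension of the sections, and suggested looking for an estimate which covers both directions and points. In this paper we prove the conjecture and its analogue for every $m$: the exceptional points have dimension at most $2m-s$, and there are none if $s>m+1$. Moreover one exceptional set serves for all subsets of $E$ of positive measure.

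Our starting point is the method of Falconer and Mattila \cite{FM}. They split $\cH^s|_E$ into measures with bounded growth, project these in such a way that the conclusion is inherited by every subset, and pass between sections and projections by duality. We make such a splitting twice, once on $E$ and once in the dual space of planes. The result is a slicing theorem for families of pencils whose essential hypothesis is that the planes of the family carry a measure of finite energy of large enough order. It contains the estimates for directions and for points as special cases. The proof of absolute continuity follows the ideas of Falconer \cite{Fal1} and Orponen \cite{O2,O3}. The passage from $L^2$ bounds on small pieces of $E$ to sections is as in Mattila \cite{Mat24}, and discarding heavy planes is akin to the use of thin tubes in \cite{OSW}. The new step is an estimate on small cubes which loses nothing as the cube shrinks. For other recent slicing theorems see \cite{GPPP}.

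In the last section we show that $2m-s$ cannot be lowered. The same examples answer a second question from \cite[Section 3]{MatS} in the case of projections onto lines. Peres and Schlag \cite{PS} proved that a Borel set of dimension $s>2$ projects with non-empty interior onto all lines outside a family of dimension $n+1-s$, and we show that this value is attained.

\section{Strong slicing theorems}

Throughout, $1\le m\le n-1$, $k=n-m$ and $m<s\le n$. We write $\gamma_{n,k}$ for the invariant probability measure on the Grassmannian $G_{n,k}$, $\cL^m$ for Lebesgue measure, and
$$I_\tau(\lambda)=\iint|x-y|^{-\tau}\,d\lambda(x)\,d\lambda(y)$$
for the $\tau$-energy of a measure $\lambda$. The notation $a\lesssim b$ means that $a$ is at most a constant multiple of $b$.

Let $E$ be an $s$-set. As in \cite[proof of Theorem 2.1]{FM}, the upper density theorem \cite[Theorem 6.2]{Mat1} gives a decomposition
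\begin{equation}\label{sum}
\cH^s|_E=\sum_{i=1}^\infty\mu_i,
\end{equation}
where each $\mu_i$ is a finite Borel measure $\mu$ with compact support which satisfies
\begin{equation}\label{frost}
\mu(B(y,r))\lesssim r^s\quad\mbox{for all } y\in\R^n,\ r>0.
\end{equation}
For the moment we fix one measure $\mu$ of this kind.

Points of $\R^n$ are written $y=(u,v)\in\R^k\times\R^m$. We identify an affine map $W(u)=Au+b$ from $\R^k$ to $\R^m$ with its graph, which is a $k$-plane, and also with the point $(A,b)$ of $\R^d$, where
$$d=(k+1)m.$$
A \emph{pencil} is a pair $p=(\varphi,\ell)$ of affine maps $\varphi:\R^k\to\R^m$ and $\ell:\R^k\to\R$. Its planes and its projection are
$$W_{p,z}(u)=\varphi(u)+\ell(u)z\quad(z\in\R^m),\qquad \Pi_p(u,v)=\frac{v-\varphi(u)}{\ell(u)}.$$
If $\ell$ is a non-zero constant the planes are parallel; if $\ell$ is not constant they turn about a common $(k-1)$-plane. We call $p$ \emph{admissible} if $\ell(u)\ne0$ for all $(u,v)\in\spt\mu$. Where $\ell(u)\neq0$, sections and projections are linked by the duality
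\begin{equation}\label{dual}
W_{p,z}(u)-v=\ell(u)\big(z-\Pi_p(u,v)\big).
\end{equation}

The letter $Q$ will denote a half-open dyadic cube in $\R^n$ of side $r(Q)\le1$ with $\mu(Q)>0$. For admissible $p$ put
$$f_Q(p,z)=\liminf_{j\to\infty}\frac{\mu\big(Q\cap\Pi_p^{-1}B(z,2^{-j})\big)}{\cL^m(B(z,2^{-j}))}.$$
We say that $p$ is \emph{regular for} $\mu$ if $\Pi_p\mu$ is absolutely continuous and, for every $\sigma<s-m$,
\begin{equation}\label{reg}
\sum_Q r(Q)^{-\sigma}f_Q(p,z)^2<\infty\quad\mbox{for $\cL^m$-almost all } z.
\end{equation}
The functions $f_Q$ are Borel, and absolute continuity amounts to $\int f_Q(p,z)\,dz=\mu(Q)$ for all $Q$. So the regular pencils form a Borel set. Regularity makes no reference to subsets, but it controls all of them:

\begin{lem}\label{subsets}
If $p$ is regular for $\mu$, then for every Borel set $F$ with $\mu(F)>0$ we have $\dimh(F\cap W_{p,z})\ge s-m$ for $z$ in a set of positive $\cL^m$ measure.
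\end{lem}

\begin{proof}
Since $\Pi_p\mu$ is absolutely continuous, we may disintegrate $\mu=\int\mu_z\,dz$, with $\mu_z$ a finite measure carried by $W_{p,z}$. For almost all $z$ we have $\mu_z(Q)=f_Q(p,z)$ for all $Q$, and the sum in \eqref{reg} converges for all $\sigma<s-m$. Fix such a $z$ and $\sigma$, and let $Q_j(y)$ be the dyadic cube of side $2^{-j}$ containing $y$. Then
$$\int\sum_{j\ge0}2^{j\sigma}\mu_z(Q_j(y))\,d\mu_z(y)<\infty,$$
so for $\mu_z$-almost all $y$ we have $\mu_z(Q_j(y))\le2^{-j\sigma}$ for large $j$. By the mass distribution principle, every set of positive $\mu_z$ measure has dimension at least $\sigma$, and hence at least $s-m$. Finally $\int\mu_z(F)\,dz=\mu(F)>0$.
\end{proof}

Given a measure $\nu$ on the pencils and $R>0$, let $\lambda_R$ be the image of $\nu\times\cL^m|_{B(0,R)}$ under $(p,z)\mapsto W_{p,z}$. This is the measure which $\nu$ induces on the space $\R^d$ of planes.

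\begin{theo}\label{pencils}
Let $\mu$ be a compactly supported measure satisfying \eqref{frost}, and let $\nu$ be a finite Borel measure on a compact set of admissible pencils. Suppose that for some
$$\tau>d-(s-m)$$
we have $I_\tau(\lambda_R)<\infty$ for all $R$. Then $\nu$-almost every pencil is regular for $\mu$.
\end{theo}

\begin{proof}
By compactness there is $R\ge1$ such that $1\lesssim|\ell(u)|\lesssim1$ and $|\Pi_p(u,v)|\le R-1$ for all $p\in\spt\nu$ and $(u,v)\in\spt\mu$. Put $\lambda=\lambda_R$ and
$$\kappa=\tau-d+s-m>0.$$
Implicit constants below do not depend on $Q$, or on the parameters $\rho$ and $M$.

Take a Schwartz function $g$ on $\R^m$ such that $\widehat g$ equals $1$ on $B(0,\frac12)$ and vanishes outside $B(0,1)$. Write $g_\rho(z)=\rho^{-m}g(z/\rho)$ and $\psi=g-g_2$, so that $\widehat\psi$ is supported in $\frac14\le|\xi|\le1$. Define functions on $\R^d$ by
$$\Phi_{Q,\rho}(W)=\int_Q g_\rho(W(u)-v)\,d\mu(u,v),\qquad \Psi_{Q,\rho}=\Phi_{Q,\rho}-\Phi_{Q,2\rho}.$$
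We use $\Psi_{Q,\rho}$ only for dyadic $\rho\le r=r(Q)$. It has the representation
\begin{equation}\label{fourier}
\Psi_{Q,\rho}(A,b)=\int_Q\int\widehat\psi(\rho\xi)\,e^{2\pi i\xi\cdot(Au+b-v)}\,d\xi\,d\mu(u,v).
\end{equation}
Let $\chi$ be a Schwartz function of the matrix $A$, with $\widehat\chi$ supported in the unit ball and $|\chi(A)|\ge1$ whenever $(A,b)\in\spt\lambda$. Set
$$H_{Q,\rho}(A,b)=\chi(A)\Psi_{Q,\rho}(A,b).$$

\medskip
\noindent\emph{Step 1: an estimate for Lebesgue measure on the planes.} We claim that
\begin{equation}\label{L2}
\|H_{Q,\rho}\|_{L^2(\R^d)}^2\lesssim\rho^{s-m}\mu(Q).
\end{equation}
Write $\mu_Q=\mu|_Q$. By \eqref{fourier} and Plancherel's theorem in $b$, the left side equals
$$\iint|\chi(A)|^2\,|\widehat\psi(\rho\xi)|^2\,|\widehat{\mu_Q}(-A^t\xi,\xi)|^2\,dA\,d\xi.$$
For fixed $\xi\ne0$ the map $A\mapsto A^t\xi/|\xi|$ is an orthogonal projection onto a copy of $\R^k$. Hence the image of $|\chi(A)|^2dA$ under $A\mapsto-A^t\xi$ has density $\lesssim|\xi|^{-k}(1+|\eta|/|\xi|)^{-2n}$ at $\eta\in\R^k$. As $|\xi|$ is comparable to $1/\rho$, we obtain
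$$\|H_{Q,\rho}\|_2^2\lesssim\rho^k\int_{\R^n}(1+\rho|\zeta|)^{-2n}|\widehat{\mu_Q}(\zeta)|^2\,d\zeta.$$
By \eqref{frost}, for every $L>0$,
$$\int_{|\zeta|\le L}|\widehat{\mu_Q}(\zeta)|^2\,d\zeta\lesssim L^n\iint e^{-\pi L^2|y-y'|^2}d\mu_Q(y)\,d\mu_Q(y')\lesssim L^{n-s}\mu(Q).$$
Summing over $L=2^j/\rho$, $j\ge0$, gives \eqref{L2}, since $k+s-n=s-m$.

\medskip
\noindent\emph{Step 2: absolute continuity.} By \eqref{fourier} the Fourier transform of $H_{Q,\rho}$ is supported in a ball of radius $\lesssim1/\rho$ about the origin. Thus $H_{Q,\rho}=H_{Q,\rho}*K_\rho$, where $K_\rho=\rho^{-d}K(\cdot/\rho)$ and $K$ is a fixed even Schwartz function. The rapid decay of $K$ gives
$$\big\||K_\rho|*\lambda\big\|_2^2\lesssim\rho^{-d}\iint\Big(1+\frac{|W-W'|}{\rho}\Big)^{-\tau}d\lambda(W)\,d\lambda(W')\le\rho^{\tau-d}I_\tau(\lambda).$$
So by \eqref{L2} and the Cauchy--Schwarz inequality,
$$\int|\Psi_{Q,\rho}|\,d\lambda\le\int|H_{Q,\rho}|\,d\lambda\le\|H_{Q,\rho}\|_2\,\big\||K_\rho|*\lambda\big\|_2\lesssim\rho^{\kappa/2}.$$
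This is summable over dyadic $\rho$. Hence, for $\nu$-almost all $p$ and all $Q$, the series
\begin{equation}\label{series}
\Phi_Q(p,z)=\Phi_{Q,2r}(W_{p,z})+\sum_{\rho\le r}\Psi_{Q,\rho}(W_{p,z})
\end{equation}
converges in $L^1(B(0,R))$ and almost everywhere on $B(0,R)$. Its partial sums are $\Phi_{Q,\rho}(W_{p,z})$. If $h$ is continuous and supported in $B(0,R)$, then by \eqref{dual}
$$\lim_{\rho\to0}\int h(z)\Phi_{Q,\rho}(W_{p,z})\,dz=\int_Q h(\Pi_p(u,v))\,|\ell(u)|^{-m}\,d\mu(u,v).$$
Therefore the image of $|\ell|^{-m}\mu_Q$ under $\Pi_p$, which is supported in $B(0,R-1)$, has density $\Phi_Q(p,\cdot)$. It follows that $\Pi_p\mu$ is absolutely continuous, and that $f_Q(p,z)\lesssim\Phi_Q(p,z)$ for almost all $z\in B(0,R)$. For other $z$ we have $f_Q(p,z)=0$.

\medskip
\noindent\emph{Step 3: splitting the measure on the planes.} For $M\ge1$ let
$$Y_M=\Big\{W\in\R^d:\int|W-W'|^{-\tau}d\lambda(W')\le M\Big\}.$$
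These sets increase with $M$ and cover $\lambda$-almost all of $\R^d$. Clearly
\begin{equation}\label{ball}
\lambda(B(W,t))\le Mt^\tau\quad\mbox{for } W\in Y_M,\ t>0.
\end{equation}

Fix $Q$, a point $(u_Q,v_Q)\in Q\cap\spt\mu$ and a dyadic $\rho\le r$. Put $\delta=\rho/r$, so that $\rho\le\delta\le1$, and consider the box
$$T=\{(A,b):|A|\le\delta,\ |Au_Q+b|\le\rho\}.$$
It has diameter $\lesssim\delta$ and volume comparable to $\delta^{km}\rho^m$. We claim that every translate $T'$ of $T$ satisfies
\begin{equation}\label{box}
\lambda(Y_M\cap T')\lesssim M\delta^{\tau-d}\cL^d(T).
\end{equation}
We may assume that $T'$ contains a point $W^*$ of $Y_M$. Let $P$ be the set of $p\in\spt\nu$ such that $W_{p,z_0}\in T'$ for some $z_0\in B(0,R)$. For such $p$ and $z_0$, every $z\in B(z_0,\delta)\cap B(0,R)$ gives a plane $W_{p,z}$ at distance $\lesssim\delta$ from $W^*$, and these $z$ have measure $\gtrsim\delta^m$. So \eqref{ball} yields
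$$\nu(P)\,\delta^m\lesssim M\delta^\tau.$$
On the other hand, the condition $W_{p,z}\in T'$ confines $\varphi(u_Q)+\ell(u_Q)z$ to a ball of radius $\rho$. For each $p$ it therefore holds for a set of $z$ of measure $\lesssim\rho^m$. Thus
$$\lambda(T')\lesssim\nu(P)\rho^m\lesssim M\delta^{\tau-m}\rho^m,$$
which is \eqref{box} because $d=km+m$.

\medskip
\noindent\emph{Step 4: the estimate on small cubes.} Use $A$ and $w=Au_Q+b$ as coordinates on $\R^d$; this change of variables preserves volume. The phase in \eqref{fourier} becomes
$$\xi\cdot\big(w+A(u-u_Q)-v\big),\quad\mbox{with } |\xi|\le1/\rho,\ |u-u_Q|\lesssim r.$$
So the frequencies of $H_{Q,\rho}$ are at most $1/\rho$ in $w$ and $\lesssim1/\delta$ in $A$. Hence $H_{Q,\rho}=H_{Q,\rho}*K_T$, where
$$K_T(A,w)=\delta^{-km}\rho^{-m}K'(A/\delta,w/\rho)$$
and $K'$ is a fixed even Schwartz function. By the Cauchy--Schwarz inequality, $|H_{Q,\rho}|^2\lesssim|H_{Q,\rho}|^2*|K_T|$. Covering $\R^d$ with a lattice of translates of $T$ and using \eqref{box}, we see that $|K_T|*(\lambda|_{Y_M})\lesssim M\delta^{\tau-d}$ everywhere. With \eqref{L2} this gives
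\begin{equation}\label{local}
\int_{Y_M}|\Psi_{Q,\rho}|^2\,d\lambda\lesssim M\delta^{\tau-d}\rho^{s-m}\mu(Q)=M\Big(\frac\rho r\Big)^{\kappa}r^{s-m}\mu(Q).
\end{equation}
For the first term of \eqref{series}, Minkowski's inequality with \eqref{dual} and \eqref{frost} shows that for every $p\in\spt\nu$,
$$\int|\Phi_{Q,2r}(W_{p,z})|^2\,dz\lesssim r^{-m}\mu(Q)^2\lesssim r^{s-m}\mu(Q).$$
Let $Z_M=\{(p,z):|z|\le R,\ W_{p,z}\in Y_M\}$. Since $\kappa>0$, we may add the $L^2(Z_M)$ norms of the terms of \eqref{series} to get
$$\iint_{Z_M}f_Q(p,z)^2\,dz\,d\nu(p)\lesssim M\,r(Q)^{s-m}\mu(Q).$$
Consequently, for $\sigma<s-m$,
$$\iint_{Z_M}\sum_Qr(Q)^{-\sigma}f_Q(p,z)^2\,dz\,d\nu(p)\lesssim M\mu(\R^n)\sum_{j\ge0}2^{-j(s-m-\sigma)}<\infty.$$
Almost every $(p,z)$ with $|z|\le R$ lies in some $Z_M$. Letting $\sigma$ increase to $s-m$ along a sequence, we obtain \eqref{reg} for $\nu$-almost all $p$.
\end{proof}

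To check the hypothesis of Theorem \ref{pencils} it is enough to find $\tau'>d-(s-m)$ such that, for every $R$,
\begin{equation}\label{pairs}
(\lambda_R\times\lambda_R)\{(W,W'):|W-W'|\le\delta\}\lesssim\delta^{\tau'}\quad(\delta>0),
\end{equation}
since then $I_\tau(\lambda_R)<\infty$ for all $0<\tau<\tau'$.

Pencils of parallel planes give the strong form of the theorem of Orponen \cite{O1}, which is the case $F=E$ of the following.

\begin{theo}\label{directions}
Let $E\subset\R^n$ be an $s$-set with $s>m$. There is a set $X\subset G_{n,n-m}$ with $\dimh X\le m(n-m)+m-s$ such that for all $V\notin X$ and all $\cH^s$-measurable $F\subset E$ with $\cH^s(F)>0$, we have $\dimh(F\cap(V+w))=s-m$ for $w\in V^\perp$ in a set of positive $\cL^m$ measure.
\end{theo}

\begin{proof}
After permuting coordinates we need only consider those $V$ which are graphs of linear maps $A$. Let $X_i$ be the Borel set of $A$ for which the pencil $(A,1)$ is not regular for the measure $\mu_i$ of \eqref{sum}. Suppose that $\dimh X_i>t>km+m-s$. By Frostman's lemma \cite[Theorem 8.8]{Mat1}, a compact subset of $X_i$ carries a non-zero measure $\nu$ with $\nu(B(A,r))\le r^t$ for all $A$ and $r$. Then $\lambda_R=\nu\times\cL^m|_{B(0,R)}$ satisfies \eqref{pairs} with $\tau'=t+m>d-(s-m)$, contradicting Theorem \ref{pencils}.

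Take $X=\bigcup_iX_i$. If $\cH^s(F)>0$, then $F$ has a compact subset of positive $\mu_i$ measure for some $i$, and Lemma \ref{subsets} gives the lower bound. The upper bound holds for almost all $w$ by \cite[Theorem 7.7]{Mat1}.
\end{proof}

\section{Planes through a point}

We now come to the main result. For $m=n-1$ and $F=E$, part (i) is Mattila's conjecture.

\begin{theo}\label{main}
Let $1\le m\le n-1$ and let $E\subset\R^n$ be an $s$-set with $s>m$. There is a Borel set $X\subset\R^n$ such that for all $x\in\R^n\setminus X$ and all $\cH^s$-measurable $F\subset E$ with $\cH^s(F)>0$,
$$\dimh\big(F\cap(V+x)\big)=s-m$$
for $V\in G_{n,n-m}$ in a set of positive $\gamma_{n,n-m}$ measure, and

\smallskip
{\rm(i)} if $s\le m+1$, then $\dimh X\le2m-s$,

\smallskip
{\rm(ii)} if $s>m+1$, then $X$ is empty.
\end{theo}

\begin{proof}
Write $u=(u_1,u')\in\R\times\R^{k-1}$ and $x=(x_1,x',x'')\in\R\times\R^{k-1}\times\R^m$. For an $m\times(k-1)$ matrix $B$, let $p(x,B)$ be the pencil with
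$$\varphi(u)=x''+B(u'-x'),\qquad\ell(u)=u_1-x_1.$$
When $k=1$ there is no $B$. The plane $W_{p(x,B),z}$ passes through $x$, and its matrix is $A=(z\,|\,B)$. As $z$ and $B$ vary we obtain almost all $k$-planes through $x$, and Lebesgue measure on these matrices has the same null sets as $\gamma_{n,k}$.

Let $\mu$ have compact support and satisfy \eqref{frost}. Let $U_\mu$ be the open set of those $x$ for which $x_1$ is not the first coordinate of any point of $\spt\mu$, so that $p(x,B)$ is admissible for $x\in U_\mu$. Let $X_\mu$ be the set of $x\in U_\mu$ such that $p(x,B)$ fails to be regular for a set of $B$ of positive measure. (For $k=1$ this just means that the pencil at $x$ is not regular.) By Fubini's theorem $X_\mu$ is a Borel set. We first show that it satisfies (i) and (ii).

\medskip
(i) Suppose that $\dimh X_\mu>2m-s$, and choose $t$ with $2m-s<t<\min\{\dimh X_\mu,m\}$. There is a non-zero measure $\nu_0$ on a compact subset of $X_\mu$ with $\nu_0(B(x,r))\le r^t$ for all $x$ and $r$. Let $\nu$ be the image, under $(x,B)\mapsto p(x,B)$, of the product of $\nu_0$ and Lebesgue measure on a closed ball of matrices. Then $\lambda_R$ is the image of the product of $\nu_0$ and Lebesgue measure on a bounded set of $m\times k$ matrices under
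$$(x,A)\mapsto(A,\ x''-A\bar x),\quad\mbox{where }\bar x=(x_1,x').$$
If the planes arising from $(x,A)$ and $(y,A')$ are within $\delta$ of each other, then $|A-A'|\le\delta$ and
\begin{equation}\label{near}
|(x''-y'')-A(\bar x-\bar y)|\lesssim\delta.
\end{equation}
Since $A$ is bounded, \eqref{near} forces either $|x-y|\lesssim\delta$ or $|\bar x-\bar y|\gtrsim|x-y|$. In the second case it holds for a set of $A$ of measure $\lesssim(\delta/|x-y|)^m$. Hence the left side of \eqref{pairs} is
$$\lesssim\delta^{km}\iint\min\Big\{1,\frac{\delta}{|x-y|}\Big\}^m\,d\nu_0(x)\,d\nu_0(y)\lesssim\delta^{km+t},$$
where we used $t<m$. Now $km+t>km+2m-s=d-(s-m)$, so Theorem \ref{pencils} applies. The ball of matrices was arbitrary, so for $\nu_0$-almost all $x$ the pencil $p(x,B)$ is regular for almost all $B$. This contradicts $\spt\nu_0\subset X_\mu$.

\medskip
(ii) Here $k\ge2$. Fix $x\in U_\mu$, and for $y=(u_1,u',v)\in\spt\mu$ put
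$$\tilde y=(\tilde u,\tilde v)=\frac{(u'-x',\,v-x'')}{u_1-x_1}\in\R^{k-1}\times\R^m,$$
so that $\Pi_{p(x,B)}(y)=\tilde v-B\tilde u$. Let $Q$ have side $r$, let $y\in Q\cap\spt\mu$ and let $0<\varepsilon\le r$. The points $y^*\in Q\cap\spt\mu$ with $|\tilde y-\widetilde{y^*}|\le\varepsilon$ lie at distance $\lesssim\varepsilon$ from the line through $x$ and $y$. By \eqref{frost} they have $\mu$ measure $\lesssim r\varepsilon^{s-1}$. Since $s-1>m$, summing over dyadic $\varepsilon$ shows that the image $\tilde\mu_Q$ of $\mu|_Q$ under $y\mapsto\tilde y$ satisfies
$$I_m(\tilde\mu_Q)\lesssim r^{s-m}\mu(Q).$$
By \cite[Theorem 9.7]{Mat1}, almost all orthogonal projections of a compactly supported measure of finite $m$-energy onto $m$-planes are absolutely continuous, and the mean square of the $L^2$ norms of their densities is at most a constant times the energy. The maps $(\tilde u,\tilde v)\mapsto\tilde v-B\tilde u$ are a local parametrisation of these projections, up to linear isomorphisms of the target. So $\Pi_{p(x,B)}\mu$ is absolutely continuous for almost all $B$, and for each $L$,
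$$\int_{|B|\le L}\int f_Q(p(x,B),z)^2\,dz\,dB\lesssim r(Q)^{s-m}\mu(Q).$$
Summing over $Q$ as at the end of the proof of Theorem \ref{pencils}, we find that $p(x,B)$ is regular for almost all $B$. Thus $X_\mu$ is empty.

\medskip
To finish, let $X$ be the union of the sets $X_\mu$, taken over all orderings of the coordinates and all restrictions $\mu$ of the measures $\mu_i$ in \eqref{sum} to closed balls with rational centres and radii. This is a countable union, so $X$ satisfies (i) and (ii).

Let $x\notin X$ and let $F\subset E$ be measurable with $\cH^s(F)>0$. Choose $i$ and a compact $F'\subset F\setminus\{x\}$ with $\mu_i(F')>0$. A point of $\spt(\mu_i|_{F'})$ differs from $x$ in some coordinate, which we take as the first. Restricting $\mu_i$ to a small rational ball with this point in its interior, we get one of the above measures $\mu$ with $\mu(F')>0$ and $x\in U_\mu\setminus X_\mu$. By Lemma \ref{subsets}, for almost all $B$ we have
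$$\dimh\big(F'\cap W_{p(x,B),z}\big)\ge s-m$$
for a set of $z$ of positive measure. The pairs $(z,B)$ with this property form a Borel set, because the Hausdorff contents of $F'\cap W$ are upper semicontinuous functions of $W$. By Fubini's theorem this set has positive measure, which gives the lower bound. For every $x$ the upper bound $\dimh(E\cap(V+x))\le s-m$ holds for almost all $V$, see \cite{MO} or \cite[Section 5]{MatS}.
\end{proof}

The subset $F$ may be chosen after $x$, and this yields more. Let $m=n-1$, let $E$ be compact and let $x\notin X$. Take for $F$ the set of $y\in E\setminus\{x\}$ such that the line through $x$ and $y$ meets $E$ in dimension less than $s-m$. No line through $x$ meets $F$ in dimension $s-m$, so $\cH^s(F)=0$. Thus $\cH^s$-almost every point of $E$ is joined to $x$ by a line which meets $E$ in dimension at least $s-m$.

\section{Sets missed by many planes}

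Our examples come from lattice constructions of the kind used by Kaufman and Mattila \cite{KM} for orthogonal projections. As in the discussion of radial projections in \cite{O2}, a projective map turns parallel planes into pencils with a finite axis. We use the inequality $\dimh(S\times S')\ge\dimh S+\dimh S'$, see \cite[Theorem 8.10]{Mat1}.

\begin{lem}\label{lattice}
Let $0<\alpha<1$. There are compact sets $S,S_1,S_2\subset[1,2]$, of dimensions at least $1$, $\alpha$ and $1-\alpha$ respectively, such that for every rational $q$ and every $j\ge1$ the set
$$S+qS+\underbrace{S_1S_2+\dots+S_1S_2}_{j\ \rm terms}$$
has Lebesgue measure zero. Here $S_1S_2$ is the set of products.
\end{lem}

\begin{proof}
Take a sufficiently rapidly increasing sequence of large integers $N_i$, with $\log N_{i+1}/\log N_i\to\infty$. Put
$$a_i=\lceil N_i^\alpha\rceil,\qquad b_i=\lceil N_i^{1-\alpha}/\log N_i\rceil.$$
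For $c_i$ equal to $a_ib_i$, $a_i$ and $b_i$ in turn, define $S$, $S_1$ and $S_2$ as
$$\{t\in[1,2]:\operatorname{dist}(t,c_i^{-1}\Z)\le1/N_i\mbox{ for all } i\}.$$
At stage $i$, each interval of the previous stage contains about $c_i/N_{i-1}$ new intervals, separated by gaps of length at least $1/(2c_i)$. By \cite[Example 4.6]{Fal2}, the dimension is at least $\lim\log c_i/\log N_i$, which has the stated values.

If $q$ has denominator $h$, the set in the lemma is bounded and lies within $C/N_i$ of $(ha_ib_i)^{-1}\Z$, where $C$ depends only on $q$ and $j$. Its measure is therefore $\lesssim a_ib_i/N_i$, which tends to $0$.
\end{proof}

The bound in Theorem \ref{main}(i) cannot be reduced, even if we take $F=E$ and ask only for non-empty sections.

\begin{theo}\label{sharp}
Let $1\le m\le n-1$, $m<s<m+1$ and $\varepsilon>0$. There are a compact $s$-set $E\subset\R^n$ and a set $X$ with $\dimh X>2m-s-\varepsilon$ such that, for every $x\in X$, almost all $(n-m)$-planes through $x$ miss $E$.
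\end{theo}

\begin{proof}
Apply Lemma \ref{lattice} with $s-m<\alpha<\min\{1,s-m+\varepsilon\}$. In $\R^{m+1}\subset\R^n$ let
\begin{align*}
E'&=\{(1/t,\ t'/t,\ w):t\in S_1,\ t'\in S,\ w\in[0,1]^{m-1}\},\\
X&=\{(0,\ -a,\ w):a\in S_2,\ w\in\R^{m-1}\}.
\end{align*}
Then $\dimh X\ge m-\alpha>2m-s-\varepsilon$. Also $\dimh E'\ge m+\alpha>s$, so $E'$ contains a compact $s$-set $E$, see \cite[Theorem 8.19]{Mat1}. For $x\in X$ and $y\in E'$,
$$\frac{y_2-x_2}{y_1-x_1}=t'+at\in S+S_1S_2,$$
and this set is null. So almost all lines in $\R^{m+1}$ through $x$ miss $E'$. Almost every $(n-m)$-plane through $x$ meets $\R^{m+1}$ in a line, and by rotation invariance the direction of that line is uniformly distributed. The theorem follows.
\end{proof}

Peres and Schlag \cite{PS} proved, see also \cite[Section 3]{MatS}, that if $E\subset\R^n$ is a Borel set with $\dimh E>2$, then
\begin{equation}\label{ps}
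\dimh\{L\in G_{n,1}:\proj_LE\mbox{ has empty interior}\}\le n+1-\dimh E.
\end{equation}
This exceeds by one the sharp bound $n-\dimh E$ for projections of length zero. The extra dimension does occur, because each pencil of hyperplanes with a finite axis supplies a whole interval of directions.

\begin{theo}\label{interior}
For $2<s<n$ there is a compact set $E\subset\R^n$ with $\dimh E=s$ for which equality holds in \eqref{ps}.
\end{theo}

\begin{proof}
Apply Lemma \ref{lattice} with $\alpha=(s-2)/(n-2)$. Let $Z$ be the union over rational $q$ of the null sets of the lemma with $j=n-2$, and let
$$E=\Big\{\frac1{t_1}(1,t_2,\dots,t_n):t_1,t_n\in S,\ t_2,\dots,t_{n-1}\in S_1\Big\}.$$
This is a diffeomorphic image of $S\times S_1^{n-2}\times S$, so $\dimh E\ge s$. For $z\in\R\setminus Z$ and $a_2,\dots,a_{n-1}\in S_2$ consider the vector $e=(-z,a_2,\dots,a_{n-1},1)$. If $y\in E$ and $e\cdot y=-q$ with $q$ rational, then
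$$z=t_n+qt_1+\sum_{i=2}^{n-1}a_it_i\in Z,$$
which is impossible. So $\{e\cdot y:y\in E\}$ contains no rational number, and the projection of $E$ onto the line spanned by $e$ has empty interior. These lines form a set of dimension at least
$$1+(n-2)(1-\alpha)=n+1-s.$$
Comparison with \eqref{ps} shows both that $\dimh E=s$ and that equality holds.
\end{proof}

Mattila's question on interior points also concerns projections onto $m$-planes with $m\ge2$, and we do not determine the sharp bound there. That case is connected with Kakeya estimates, see Hong, Liang and Shen \cite{HLS}. One could also ask for an analogue of Theorem \ref{main} for spheres centred at $x$. This would imply results on pinned distance sets, and our proof does not give it, since Steps 1 and 4 rely on the linear dependence of $W(u)$ on the plane $W$.

\end{document}
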